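\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\acc}{\mathrm{acc}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Map}{Map}
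\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Ext}{Ext}

\title{Recursive \((\infty,2)\)-categories embed in finite computads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove an analogue of Higman's embedding theorem for weak higher categories.
  Every recursively presentable \((\infty,2)\)-category with finitely many
  objects embeds, with no change to its spaces of \(2\)-cells, into one that is
  free on a finite computad. For finitely generated \((\infty,2)\)-categories
  the converse holds as well. We deduce that one hom of one finite computad
  contains every recursively presentable \(\infty\)-category as a full
  subcategory, and that the spaces of \(2\)-cells of finite computads are
  exactly the recursively presentable homotopy types. Finally, we show that the
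  embedding theorem is false for \((\infty,1)\)-categories.
\end{abstract}

\section{Introduction}

Computads are the presentations of higher category theory. The finite ones are
those that can be written down in full and handed to a proof
assistant~\cite{finster-mimram}. Most structures of interest do not appear to be
of this kind. A coherently associative multiplication, a coherent action of a
finite group and an \(E_n\)-structure are each described by generators in
infinitely many dimensions.

A finite computad may nevertheless contain an infinite one. Benjamin and
Markakis~\cite{benjamin-markakis} proved that the homs of a free weak
\(\omega\)-category are again free, and they observed that passing to a hom
destroys finiteness. This loss of finiteness can be put to use. A retraction
consists of finitely many cells, and it gives rise to a coherent
idempotent~\cite[Section~4.4.5]{htt}. Finitely many cells determine a coherent
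adjunction, and with it a coherent monad~\cite{riehl-verity}. It is natural to
ask which structures can be found inside a finite computad. One constraint is
clear, since the cells of a finite computad can be listed by an algorithm. For
groups this is the only constraint: by Higman's theorem~\cite{higman}, a
finitely generated group embeds in a finitely presented one if and only if it is
recursively presented. We prove the corresponding statement for
\((\infty,2)\)-categories, with all higher homotopy preserved.

\paragraph{Contributions.}
Our main result, Theorem~\ref{thm:main}, states that every recursively
presentable \((\infty,2)\)-category with finitely many objects admits a locally
fully faithful functor into a finite computad. The generators of this computad
have dimension at most four, even when the original presentation needs
generators in every dimension. Conversely, a finitely generated
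\((\infty,2)\)-category that admits such a functor is recursively presentable.
Any effective list of coherences in a monoidal \(\infty\)-category can therefore
be replaced by finitely many cells, at the price of auxiliary objects and
generators.

This determines how complicated the homs of a finite computad can be. A single
such hom contains every recursively presentable \(\infty\)-category as a full
subcategory. A space occurs as a space of \(2\)-cells in a finite computad if
and only if it is recursively presentable.

We also show that non-invertible \(2\)-cells are essential. The group
\(\Z\wr\Z\), seen as an \(\infty\)-category with one object, is not a full
subcategory of any \(\infty\)-category presented by a finite simplicial set.

Our computads are the simplicial computads of Riehl and
Verity~\cite{riehl-verity}. They allow invertible generators, as do the globular
computads of Benjamin, Champin and Markakis~\cite{bcm}. We neither use nor claim
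a comparison with the algebraic model of~\cite{benjamin-markakis}, and we do not
prove an embedding theorem for \((\infty,n)\)-categories with \(n\ge3\).

\paragraph{Related work.}
Higman's theorem was extended to semigroups by Murskii~\cite{murskii}. Its
counterpart in logic is finite axiomatisability with additional
predicates~\cite{kleene,craig-vaught}. These results concern equations and truth
values, and they say nothing about spaces of proofs. The closest homotopical
results known to us are the two examples above, the realisation of recursively
presented abelian groups as homology groups of finitely presented
groups~\cite{bdm}, and the theorem of Ziemia\'nski~\cite{ziemianski} that every
finite complex is a component of the execution space of some concurrent program.
We are not aware of an earlier general embedding theorem for weak higher
categories.

Several ingredients of the proof have precedents. Presenting a higher category
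by a poset follows Barwick and Kan~\cite{barwick-kan} and
Szumi{\l}o~\cite{szumilo}. Producing associativity from a counit is the
mechanism by which an adjunction produces a monad. Lemma~\ref{lem:envelope} is a
two-dimensional relative of the stability of fully faithful functors under
pushout~\cite{hrs}, and Lemma~\ref{lem:monoid} is a collapsing argument in the
style of Brown~\cite{brown}. The encoding of Turing machines by relations is
Post's~\cite{post}. The obstruction in Section~\ref{sec:one} adapts the ghost
arguments used to bound dimensions of triangulated
categories~\cite{rouquier,oppermann}.

\paragraph{Overview.}
Section~\ref{sec:computads} recalls computads and introduces conservative
extensions, the embeddings that we construct. In Section~\ref{sec:posets}, we
present an arbitrary \((\infty,2)\)-category by a poset together with relations
of low dimension. All the higher coherence is then carried by the chains of the
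poset.

In Section~\ref{sec:generators}, we show that this coherence is already present
in a fixed finite computad, where it arises from disjoint cancellations of
brackets. This leaves infinitely many relations of bounded dimension. In
Section~\ref{sec:machines}, we replace them by the finitely many rules of a
Turing machine, without creating new homotopy, and we deduce the embedding
theorem.

Section~\ref{sec:one} treats \((\infty,1)\)-categories. We conclude in
Section~\ref{sec:applications} with applications to homs, to operads and to the
endomorphisms of an identity cell.

\section{Computads and \texorpdfstring{\((\infty,2)\)}{(∞,2)}-categories}
\label{sec:computads}

We use the term \(\infty\)-category for \((\infty,1)\)-categories, and we
identify posets and categories with their nerves. A \emph{simplicial category}
is a category enriched in simplicial sets. We read its homs in the Joyal model
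structure, so the vertices of \(\cA(x,y)\) are \(1\)-cells and its edges are
\(2\)-cells, which need not be invertible. Composition is written by
juxtaposition, in diagrammatic order.

Simplicial categories carry a left proper model structure whose weak
equivalences are the essentially surjective functors that are Joyal equivalences
on homs~\cite[Proposition~A.3.2.4]{htt}. It presents the \(\infty\)-category of
\((\infty,2)\)-categories. The simplicial categories with a fixed set of objects
present the \(\Cat_\infty\)-enriched categories with that set of
objects~\cite{haugseng}. A functor is \emph{locally fully faithful} when it is
fully faithful on hom \(\infty\)-categories, that is, when it induces
equivalences on all spaces of \(2\)-cells.

\subsection{Cells}

The \emph{suspension} \(\Sigma K\) of a simplicial set \(K\) has two objects and
one non-trivial hom, equal to \(K\). To \emph{attach a cell} \(K\subseteq K'\)
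along a map \(K\to\cA(x,y)\) is to form the pushout of \(\cA\) along
\(\Sigma K\to\Sigma K'\). In simplicial degree \(k\), this freely adjoins the
\(k\)-simplices of \(K'\) outside \(K\) as arrows from \(x\) to \(y\). Such a
pushout is a homotopy pushout. It is a weak equivalence when \(K\subseteq K'\)
is a Joyal equivalence. We call a cell \emph{free} when \(K\) is empty.

\begin{definition}
  A \emph{computad} is a simplicial category obtained from a set of objects by
  attaching cells. It is \emph{finite} when there are finitely many objects and
  cells, and each cell is a finite simplicial set.
\end{definition}

\noindent
In every simplicial degree, a computad is the free category on a graph, whose
edges we call \emph{atoms}. A non-degenerate atom of degree \(k\) is a
\emph{generator of dimension \(k+1\)}. The vertices of the homs are the
\emph{words} in the generators of dimension one. We do not distinguish a
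computad from the \((\infty,2)\)-category that it presents.

\begin{example}
  Let \(E\) be the simplicial set with two vertices \(0\) and \(1\), an edge
  \(0\to1\), and two triangles that provide this edge with a left and a right
  inverse. It is finite, of dimension two, and Joyal equivalent to a point. We
  \emph{invert an edge} of a hom by attaching \(\Delta^1\subseteq E\). We
  \emph{attach an isomorphism} between two maps \(K\to\cA(x,y)\) by attaching
  \(K\times\partial\Delta^1\subseteq K\times E\). Adjoining a free copy of \(K\)
  together with an isomorphism to an existing map \(K\to\cA(x,y)\) is a weak
  equivalence.
\end{example}

We write \(\cA|_S\) for the full subcategory on a set of objects \(S\). The
second part of the next lemma parallels the description of homs by
indecomposable cells in~\cite{benjamin-markakis}.

\begin{lemma}\label{lem:restriction}
  Let \(S\) be a set of objects of a simplicial category \(\cA\).
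  \begin{enumerate}
  \item If \(\cA'\) is obtained from \(\cA\) by attaching cells between objects
    of \(S\), then \(\cA'|_S\) is obtained from \(\cA|_S\) by attaching the same
    cells.
  \item If \(\cA\) is a computad, then in every degree \(\cA|_S\) is free on the
    non-empty paths of atoms that meet \(S\) exactly at their two ends.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We work in one degree at a time. An arrow of \(\cA'\) has a unique expression
  \(a_0k_1a_1\cdots k_ra_r\), where the \(k_l\) are new arrows and the \(a_l\)
  are arrows of \(\cA\). If its ends lie in \(S\), then so do the ends of every
  \(a_l\). This proves the first claim. For the second, cut a path at each of
  its visits to \(S\).
\end{proof}

\subsection{Conservative extensions}

\begin{definition}
  A functor \(\cA\to\cB\) that is injective on objects is a \emph{conservative
  extension} if, for every functor \(\cA\to\cY\) that is bijective on objects,
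  the functor from \(\cY\) to the homotopy pushout \(\cY\amalg_\cA\cB\) is
  locally fully faithful.
\end{definition}

\noindent
Taking \(\cY=\cA\) shows that a conservative extension is locally fully
faithful. The notion depends only on the induced functor of
\(\Cat_\infty\)-enriched categories, so we may freely pass along weak
equivalences that are bijective on objects.

\begin{lemma}\label{lem:conservative}
  Conservative extensions are closed under composition, and under homotopy
  pushout along functors that are bijective on objects. Inclusions of full
  subcategories and attachments of free cells are conservative extensions.
\end{lemma}
\begin{proof}
  The closure properties follow by pasting pushouts. For the two examples, we
  may assume that \(\cA\to\cY\) is an attachment of cells, so that the pushout
  is a homotopy pushout. The case of a full subcategory is then the first part
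  of Lemma~\ref{lem:restriction}. A pushout of an attachment of free cells is
  again one. Faces and degeneracies preserve the number of new arrows in an
  expression \(a_0k_1\cdots k_ra_r\), so each old hom is a summand of the new
  hom.
\end{proof}

\subsection{Recursive presentations}

\begin{definition}
  A simplicial set is \emph{recursive} when its simplices form a decidable set
  of natural numbers, on which degrees, faces and degeneracies are computable. A
  simplicial category with finitely many objects is \emph{recursive} when its
  homs are recursive and its composition is computable. A space, an
  \(\infty\)-category or an \((\infty,2)\)-category is \emph{recursively
  presentable} when it is presented by a recursive simplicial set or simplicial
  category.
\end{definition}

\noindent
Finite computads are recursive. So is any computad with finitely many objects
whose generators and attaching maps are enumerated by an algorithm, once each
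generator is labelled by the time at which it appears. Equivalence of cells is
not required to be decidable.

\begin{lemma}\label{lem:fibrant}
  Every recursive simplicial category has a weak equivalence, which is the
  identity on objects, to a recursive one whose homs are quasi-categories. The
  homotopy coherent nerve of the latter is recursive, and the triangles whose
  \(2\)-cell is invertible form a recursively enumerable set.
\end{lemma}
\begin{proof}
  Attach a cell \(\Lambda^k_l\subseteq\Delta^k\) along every inner horn of every
  hom, and repeat this countably many times. The arrows of the result are finite
  expressions \(a_0k_1\cdots k_ra_r\), nested to finite depth, and all the
  operations on them are computable. A simplex of the nerve consists of finitely
  many arrows subject to finitely many equations. An edge of a quasi-category is
  invertible exactly when it extends to \(E\), and we can search for such an
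  extension.
\end{proof}

\section{Presentations by posets}
\label{sec:posets}

Let \(\fC[T]\) be the computad generated by a simplicial set
\(T\)~\cite[Section~1.1.5]{htt}. For a poset \(Q\), the hom \(\fC[Q](q,q')\) is
the poset of finite chains from \(q\) to \(q'\). We order the chains by
\emph{reverse} inclusion, which differs from the usual convention by taking the
opposite in dimension two. Every edge of \(T\) gives a \(1\)-cell, and every
triangle gives a \(2\)-cell from the composite of its short edges to its long
edge.

For a set \(W\) of edges and triangles, we write \(\fC[T][W^{-1}]\) for the
\((\infty,2)\)-category obtained by inverting the corresponding cells. The space
of functors out of it is the union of those components of the space of functors
out of \(\fC[T]\) that invert \(W\). We use two facts from Lurie's theory of
scaled simplicial sets~\cite[Section~4.2]{lurie-goodwillie}.
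\begin{enumerate}[label={(S\arabic*)}]
\item\label{S1} Let the homs of \(\cA\) be quasi-categories, let \(T\) be its
  homotopy coherent nerve, and let \(W\) be the set of triangles whose
  \(2\)-cell is invertible. Then \(\fC[T][W^{-1}]\to\cA\) is an equivalence.
\item\label{S2} Let \(W\) be a set of triangles of \(T\) containing the
  degenerate ones, and let \(W'\) be its preimage in \(T\times\Delta^1\). Then
  \(\fC[T\times\Delta^1][W'^{-1}]\simeq\fC[T][W^{-1}]\times[1]\).
\end{enumerate}

\subsection{Subdivision}

Let \(\Sd T\) be the barycentric subdivision of \(T\). Let \(DT\) be the
category whose objects are all the simplices of \(T\), and whose arrows are the
injective simplicial operators between them. Both functors preserve colimits and
monomorphisms, and both have a natural last vertex map \(\pi\) to \(T\).

\begin{lemma}\label{lem:subdivision}
  Let \(F\) be \(\Sd\) or \(D\), and let \(W\) be a set of edges and triangles
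  of \(T\) containing the degenerate ones. Then \(\pi\) induces an equivalence
  \[
    \fC[FT][(\pi^{-1}W)^{-1}]\simeq\fC[T][W^{-1}].
  \]
\end{lemma}
\begin{proof}
  The map \(\pi\colon F\Delta^n\to\Delta^n\) has a section \(\sigma\), sending
  \(i\) to the face \(\{0,\dots,i\}\). The identity of \(F\Delta^n\) is joined
  to \(\sigma\pi\) by a zigzag of homotopies over \(\Delta^n\). For \(\Sd\), we
  use the inclusion of a subset \(I\) into \(\{0,\dots,\max I\}\). For \(D\), an
  object is a weakly increasing sequence \(\alpha\) in \(\{0,\dots,n\}\). Let
  \(\alpha'\) be obtained from it by inserting, for each \(j\le\max\alpha\), one
  new entry \(j\) after all the entries that are at most \(j\). This is
  functorial for injections, and we use the zigzag
  \(\alpha\to\alpha'\leftarrow\sigma\pi\alpha\).

  Let \(V_T\) consist of the edges and triangles of \(FT\) that are images,
  under some simplex \(\Delta^n\to T\), of an edge or triangle of \(F\Delta^n\)
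  lying over a degenerate one. We claim that
  \[
    \fC[FT][V_T^{-1}]\longrightarrow\fC[T]
  \]
  is an equivalence. Both sides send coproducts, pushouts along monomorphisms
  and increasing unions to homotopy colimits. By induction on skeleta, we may
  therefore assume that \(T=\Delta^n\). A homotopy over \(\Delta^n\) preserves
  the property of lying over a degenerate triangle, so by~\ref{S2} it gives a
  natural transformation. Its components lie over degenerate edges, so they
  become invertible. Hence \(\sigma\) induces an inverse equivalence, which
  proves the claim.

  Finally, \(V_T\) is contained in \(\pi^{-1}W\), and every simplex of \(T\)
  lifts to \(FT\) by means of \(\sigma\). A functor out of \(\fC[T]\) therefore
  inverts \(W\) exactly when its restriction inverts \(\pi^{-1}W\).
\end{proof}

\subsection{Lists}

Let \(Q\) be a poset and let \(\pi\colon Q\to S\) be a function to a finite set,
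which we think of as a colouring. We let \(\cL(Q)\) be obtained from \(\fC[Q]\)
by identifying its objects along \(\pi\). It is a strict \(2\)-category with set
of objects \(S\). Its \(1\)-cells are the composable lists of pairs \((q,q')\)
with \(q<q'\), where such a pair goes from \(\pi q\) to \(\pi q'\). Its
\(2\)-cells are the composites of whiskerings of the \emph{merges}
\[
  (q,q')(q',q'')\Rightarrow(q,q''),
\]
and each of its homs is a poset.

\begin{proposition}\label{prop:presentation}
  Let \(\cX\) be a recursive simplicial category with finite set of objects
  \(S\). There is a recursive poset \(Q\subseteq\N\) with a computable colouring
  by \(S\), such that \(\cX\) is equivalent under \(S\) to the result of
  \begin{enumerate}[label={(\alph*)}]
  \item inverting a recursively enumerable set of merges of \(\cL(Q)\), and
  \item attaching an isomorphism \(w\cong\id\) for every \(w\) in a recursively
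    enumerable set of lists.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:fibrant}, we may assume that the homs of \(\cX\) are
  quasi-categories. Let \(T\) be its nerve, whose set of vertices is \(S\). Let
  \(W\) consist of the degenerate edges and of the triangles whose \(2\)-cell is
  invertible. Every non-identity arrow of \(DT\) raises dimension, so every
  non-degenerate simplex of \(DT\) has distinct vertices. It follows that
  \(\Sd DT\) is the poset \(Q_0\) of those simplices, ordered by the face
  relation. This poset is recursive, and the composite \(\pi\colon Q_0\to T\) of
  the last vertex maps is computable. By~\ref{S1} and two applications of
  Lemma~\ref{lem:subdivision},
  \[
    \cX\simeq\fC[Q_0][(\pi^{-1}W)^{-1}].
  \]

  Call a non-degenerate edge of \(Q_0\) \emph{vertical} when it lies over a
  degenerate edge. This condition is decidable, and the ends of a vertical edge
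  have the same colour. Given \(q\in Q_0\), let \(\tau\) be the last simplex of
  the chain \(q\), and let \(v\) be the last vertex of \(\tau\). Then
  \[
    q\ \ge\ (\tau)\ \le\ (v\to\tau)\ \ge\ (v)
  \]
  is a zigzag of vertical edges and identities, in which the last two steps are
  omitted if \(\tau=v\). The graph of vertical edges thus has one component for
  each element of \(S\). We enumerate its edges and keep those that do not close
  a cycle. This gives a recursively enumerable spanning forest \(\Phi\).

  The functor \(\fC[\Phi]\to S\) is the localisation at all the edges of
  \(\Phi\). These edges are already invertible in \(\cX\), so pushing out along
  this functor does not change \(\cX\). On the other hand, the homotopy pushout
  of \(\fC[Q_0]\) along it is obtained from \(\cL(Q_0)\) by attaching an
  isomorphism \(e\cong\id\) for each edge \(e\) of \(\Phi\).

  It remains to invert \(\pi^{-1}W\). Inverting its triangles is an operation of
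  type~(a). To invert a vertical edge \(f\), we adjoin free \(1\)-cells \(g\)
  and \(g'\) together with isomorphisms \(fg\cong\id\) and \(g'f\cong\id\). This
  is the pushout along the inclusion of an arrow into the contractible
  \(\infty\)-category presented by \(E\). Adjoining a free \(1\)-cell to
  \(\cL(Q_0)\) amounts to adding a suitably coloured chain of two elements as a
  new component of the poset. We let \(Q\) be \(Q_0\) with all those components
  added.
\end{proof}

\section{Finitely many generators}
\label{sec:generators}

The computad \(\cL(Q)\) has generators in every dimension, one for each finite
chain of \(Q\) with at least two elements. In this section, we extend it
conservatively to a finite computad that depends only on \(S\).

\subsection{Envelopes}

Let \(M\) be a monoid. We regard \((i,x,j)\in S\times M\times S\) as an arrow
from \(i\) to \(j\), and we multiply composable arrows using the product of
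\(M\).

\begin{definition}
  The \emph{envelope} \(\Env(O)\) of a subset \(O\subseteq S\times M\times S\)
  is the following strict \(2\)-category. Its objects are the elements of \(S\),
  and its \(1\)-cells are the composable lists of elements of \(O\). A
  \(2\)-cell from a list to \((o_1,\dots,o_r)\) is a partition of the former
  into \(r\) consecutive non-empty blocks, whose products are
  \(o_1,\dots,o_r\).
\end{definition}

\begin{lemma}\label{lem:envelope}
  The inclusion \(\iota\colon\Env(O)\to\Env(S\times M\times S)\) is a
  conservative extension.
\end{lemma}
\begin{proof}
  Write \(\cA\) and \(\cB\) for the source and target of \(\iota\), which is
  locally fully faithful by definition. We work with \(\Cat_\infty\)-enriched
  categories with set of objects \(S\). These are the algebras in
  \(\Cat_\infty\) for a coloured operad. For such a \(\cC\), let
  \(\widehat\cC\) be obtained by taking presheaves of spaces on every hom, with
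  composition given by Day convolution~\cite[Section~4.8.1]{ha}. The Yoneda
  embeddings form a locally fully faithful functor
  \(\mathsf y\colon\cC\to\widehat\cC\). Every functor \(f\) induces a functor
  \(f_!\) that commutes with \(\mathsf y\). The restriction functors \(\iota^*\)
  are right adjoint to \(\iota_!\) on homs. They therefore form a lax functor,
  and the unit and counit are compatible with
  composition~\cite[Corollary~7.3.2.7]{ha}.

  We claim that \(\iota^*\) preserves composition and identities. In an
  envelope, a \(2\)-cell \(w\Rightarrow zz'\) is uniquely the juxtaposition of
  \(2\)-cells \(w_1\Rightarrow z\) and \(w_2\Rightarrow z'\), for a splitting
  \(w=w_1w_2\) of the list. The category of triples
  \((z,z',w\Rightarrow zz')\) thus has one component for each splitting, and
  each component has an initial object. Day convolution is hence given in both
  \(\widehat\cA\) and \(\widehat\cB\) by
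  \[
    (PP')(w)=\coprod_{w=w_1w_2}P(w_1)\times P'(w_2).
  \]
  The identity presheaf is a point on the empty list and is empty elsewhere.
  Both parts of a splitting of a list in \(O\) are lists in \(O\), so the claim
  follows.

  Now let \(f\colon\cA\to\cY\) be the identity on objects, and let \(\cC\) be
  the pushout, with functors \(k\colon\cY\to\cC\) and \(g\colon\cB\to\cC\). Let
  \(\cD\) be the enriched category whose \(1\)-cells are the triples
  \((P,P',k_!P\to P')\), with \(P\) in \(\widehat\cY\) and \(P'\) in
  \(\widehat\cC\). Writing \(c\) for the counit, we have functors
  \begin{align*}
    \cY&\to\cD, & x&\mapsto(\mathsf yx,\ k_!\mathsf yx,\ \id),\\
    \cB&\to\cD, & b&\mapsto(f_!\iota^*\mathsf yb,\ g_!\mathsf yb,\ g_!c).
  \end{align*}
  The second is a functor by the claim, and it uses the equivalence
  \(k_!f_!\simeq g_!\iota_!\). The unit \(\id\to\iota^*\iota_!\) is invertible.
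  By the triangle identity, it identifies the restrictions of these two functors
  to \(\cA\), and it acts trivially on their second components. We obtain a
  functor \(\psi\colon\cC\to\cD\) whose second component is \(\mathsf y\).

  For parallel \(1\)-cells \(x\) and \(x'\) of \(\cY\), consider the maps of
  spaces of \(2\)-cells
  \[
    \Map(x,x')\to\Map(kx,kx')\to\Map(\psi kx,\psi kx')
    \to\Map(\mathsf ykx,\mathsf ykx').
  \]
  The composite of the first two is an equivalence, because a map out of a
  triple with invertible third component is determined by its first component.
  The composite of the last two is an equivalence by the Yoneda lemma. By the
  two-out-of-six property, the first map is an equivalence.
\end{proof}

\subsection{A computad of brackets}

From now on, \(M\) is the monoid generated by \(a,\bar a,b,\bar b\) subject to
\(a\bar a=1\) and \(b\bar b=1\). We call the factors \(a\bar a\) and \(b\bar b\)
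of a word its \emph{redexes}. Distinct redexes never overlap, so every element
of \(M\) is represented by a unique word without redexes. For
\(q,q'\in\N\), we set
\[
  w(q,q')=\bar a^{\,q}\,\bar b\,b\,a^{q'}.
\]

\begin{lemma}\label{lem:codes}
  For a coloured poset \(Q\subseteq\N\), let \(O\) be the set of triples
  \((\pi q,w(q,q'),\pi q')\) with \(q<q'\) in \(Q\). Then
  \(\cL(Q)\cong\Env(O)\).
\end{lemma}
\begin{proof}
  The words \(w(q,q')\) are distinct and have no redexes. The word
  \(ba^{q}\bar a^{\,r}\bar b\) reduces to \(1\) when \(q=r\). Otherwise it
  reduces to \(ba^d\bar b\) or to \(b\bar a^{\,d}\bar b\), with \(d>0\).
  Performing these reductions at the junctions of a product
  \(w(q_1,q_1')\cdots w(q_r,q_r')\) leaves a word without redexes. This word
  contains \(b\) only once exactly when \(q_l'=q_{l+1}\) for all \(l<r\), and in
  that case it is \(w(q_1,q_r')\). The \(2\)-cells of \(\Env(O)\) are therefore
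  those of \(\cL(Q)\).
\end{proof}

Let \(\cM\) be the finite computad with one object \(m\), with generators
\(a,\bar a,b,\bar b\), and with isomorphisms \(a\bar a\cong\id\) and
\(b\bar b\cong\id\) attached.

\begin{lemma}\label{lem:monoid}
  The projection \(\cM(m,m)\to M\) is a Joyal equivalence.
\end{lemma}
\begin{proof}
  A simplex of \(\cM(m,m)\) is a word in the four letters and in the simplices
  of the two copies of \(E\), other than the constant ones. Its \emph{top word}
  is obtained by replacing each simplex of \(E\) by the corresponding redex.
  Faces do not increase the length of the top word, so this length gives a
  filtration.

  Suppose that a word \(w\) has \(r\) redexes. Since they are disjoint, the
  simplices with top word \(w\) correspond to the simplices of \(E^r\) with no
  coordinate constant at the vertex \(1\), the vertex that is attached to the
  identity. Each step of the filtration thus attaches copies of the \(r\)-fold
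  pushout-product of \(\{1\}\subseteq E\). For \(r>0\), this is a trivial
  cofibration, and for \(r=0\) it adds an isolated vertex. The inclusion of the
  set of words without redexes is therefore a Joyal equivalence, and this set
  maps bijectively to \(M\).
\end{proof}

\begin{definition}
  The finite computad \(\cG\) is obtained from \(\cM\) by adjoining the objects
  \(S\) and, for each \(i\in S\), two \(1\)-cells and a non-invertible
  \(2\)-cell
  \[
    \langle_i\ \colon i\to m,\qquad \rangle_i\ \colon m\to i,\qquad
    \varepsilon_i\colon\ \rangle_i\,\langle_i\ \Rightarrow\id_m.
  \]
\end{definition}

\begin{example}
  Suppose that \(S\) has one element. The word
  \(\langle x\rangle\langle y\rangle\langle z\rangle\) has two junctions, and
  \(\varepsilon\) may erase them in either order. The resulting square is the
  associativity law for the merge
  \(\langle x\rangle\langle y\rangle\Rightarrow\langle xy\rangle\). Four factors
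  give a cube, which is the next coherence, and so on. None of these cubes is a
  generator of \(\cG\). They arise by composing copies of \(\varepsilon\)
  horizontally.
\end{example}

\begin{lemma}\label{lem:brackets}
  There is a weak equivalence \(\cG|_S\to\Env(S\times M\times S)\) that is the
  identity on objects.
\end{lemma}
\begin{proof}
  Let \(\cG_M\) be defined like \(\cG\), with the discrete monoid \(M\) in place
  of \(\cM\). By Lemma~\ref{lem:monoid} and left properness, \(\cG\to\cG_M\) is
  a weak equivalence. A \(k\)-simplex of \(\cG_M(i,j)\) other than an identity
  has a unique expression
  \[
    \langle_i\ x_0\,t_1\,x_1\cdots t_r\,x_r\ \rangle_j .
  \]
  Here \(x_l\in M\), and \(t_l\) is a \(k\)-simplex of one of the edges
  \(\varepsilon_{i_l}\) that is not constant at its target. This is the same as
  a composable list in \(S\times M\times S\), together with a choice, for each
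  junction, of the step in \(\{1,\dots,k\}\) at which it is erased, if any. Such
  data are exactly the chains of \(k\) composable \(2\)-cells of the envelope,
  and the simplicial operators agree. Hence
  \(\cG_M|_S\cong\Env(S\times M\times S)\).
\end{proof}

\begin{proposition}\label{prop:generators}
  Let \(\cX\) be a recursive simplicial category with finite set of objects
  \(S\). It has a conservative extension \(\cG'\) that is obtained from \(\cG\)
  by inverting a recursively enumerable set of edges \(u\,\varepsilon_i\,v\),
  where \(u\) and \(v\) are words, and by attaching isomorphisms \(u\cong\id\)
  for a recursively enumerable set of words \(u\).
\end{proposition}
\begin{proof}
  Choose \(Q\) as in Proposition~\ref{prop:presentation}. By
  Lemmas~\ref{lem:conservative}, \ref{lem:envelope}, \ref{lem:codes}
  and~\ref{lem:brackets}, the composite
  \[
    \cL(Q)\cong\Env(O)\to\Env(S\times M\times S)\simeq\cG|_S\to\cG
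  \]
  is a conservative extension. Its homotopy pushout along \(\cL(Q)\to\cX\) is
  thus a conservative extension of \(\cX\). To compute this pushout, we attach
  to \(\cG\) the cells of Proposition~\ref{prop:presentation}. A pair \((q,q')\)
  is represented in \(\cG\) by the word
  \(\langle_{\pi q}\,w(q,q')\,\rangle_{\pi q'}\), and a merge by the edge
  \[
    \langle_{\pi q}\ w(q,q')\ \varepsilon_{\pi q'}\ w(q',q'')\
    \rangle_{\pi q''}.\qedhere
  \]
\end{proof}

\section{Finitely many relations}
\label{sec:machines}

We fix a finite computad \(\cA\). A \emph{family of relations} in \(\cA\) is
given by data of one of the following two kinds.
\begin{enumerate}[label={(R\arabic*)}]
\item\label{R1} Objects \(i\) and \(j\), an edge \(\kappa\) of a hom
  \(\cA(x,y)\), and a recursively enumerable set \(R\) of pairs of words
  \(u\colon i\to x\) and \(v\colon y\to j\). We impose this family by inverting
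  all the edges \(u\kappa v\).
\item\label{R2} An object \(i\) and a recursively enumerable set of words
  \(u\colon i\to i\). We impose this family by attaching an isomorphism
  \(u\cong\id_i\) for each of them.
\end{enumerate}
To treat both kinds together, we regard \(\kappa\) as a map \(K\to\cA(x,y)\). In
case~\ref{R1}, we take \(K=\Delta^1\). In case~\ref{R2}, we take \(K=\Delta^0\),
\(x=y=j=i\) and \(\kappa=\id_i\), and we let \(R\) be the set of pairs
\((u,\id_i)\).

\subsection{Machines}

We use Turing machines in the form of rewriting systems~\cite{post}. A machine
has a finite alphabet \(\Gamma\) and a finite set of states. A
\emph{configuration} is a string \([\,\xi\,h\,\eta\,]\), where \(h\) is a state
and \(\xi,\eta\in\Gamma^*\). There are finitely many rules
\(\alpha h\beta\to\alpha'h'\beta'\). Here \(\alpha\) and \(\alpha'\) are strings
over \(\Gamma\), possibly both preceded by the marker \([\), while \(\beta\) and
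\(\beta'\) are strings over \(\Gamma\), possibly both followed by the marker
\(]\). At most one rule applies to each configuration.

The \emph{input letters} are a separator \(\#\) and a letter \(\underline g\)
for each generator \(g\) of \(\cA\) of dimension one. The \emph{code} of a pair
of words \((u,v)\) is \(\underline u\,\#\,\underline v\).

\begin{lemma}\label{lem:machine}
  There is a machine, whose alphabet contains the input letters, with states
  \(h_1\) and \(h_\acc\) that satisfy the following. We call the configurations
  \([\,\xi\,h_1\,]\) \emph{initial}, for arbitrary \(\xi\in\Gamma^*\).
  \begin{enumerate}[label={(M\arabic*)}]
  \item\label{M1} No rule produces the state \(h_1\), and every rule that
    applies in this state has \(\beta={]}\). No rule applies in the state
    \(h_\acc\).
  \item\label{M2} The run from \([\,\xi\,h_1\,]\) never repeats a configuration.
    It reaches \(h_\acc\) exactly when \(\xi\) is the code of an element of
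    \(R\).
  \item\label{M3} Runs from distinct initial configurations are disjoint, except
    that in case~\ref{R2} all accepting runs end in \([\,h_\acc\,]\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  The machine first scans \(\xi\) without changing it, in states used for no
  other purpose, and halts if it meets a letter that is not an input letter.
  Otherwise, it keeps \(\xi\) on a read-only track. On other tracks, it runs a
  semi-decision procedure for \(R\) and counts the steps of that procedure. The
  counter prevents repetitions, and \(\xi\) can be read off from every
  configuration of the run. When the procedure succeeds, the machine enters
  \(h_\acc\). In case~\ref{R2}, it first erases its tape, again in separate
  states.
\end{proof}

\subsection{The computad of a machine}

\begin{proposition}\label{prop:relations}
  Let \(\cA'\) be obtained from a finite computad \(\cA\) by imposing finitely
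  many families of relations. Then \(\cA'\) has a conservative extension to a
  finite computad \(\cB\). It is obtained from \(\cA\) by adjoining objects, and
  generators of dimension at most four.
\end{proposition}
\begin{proof}
  We construct \(\cB\) so that \(\cB|_{\Ob\cA}\) is equivalent under \(\cA\) to
  the result of attaching free cells to \(\cA'\). This suffices by
  Lemma~\ref{lem:conservative}. Each family will use its own new objects and
  cells, so by Lemma~\ref{lem:restriction} we may consider one family at a time.
  Choose a machine for it as in Lemma~\ref{lem:machine}.

  \paragraph{Construction.}
  We adjoin two objects \(p\) and \(p'\), for the parts of the tape to the left
  and to the right of the head. We adjoin \(1\)-cells \([\ \colon i\to p\) and
  \(]_z\colon p'\to z\) for every object \(z\) of \(\cA\), and we interpret the
  marker \(]\) as \(]_j\). Every letter of \(\Gamma\) gives a loop at \(p\) and
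  a loop at \(p'\). Then we attach the following \emph{head cells}.
  \begin{enumerate}
  \item A free \(1\)-cell \(h_0\colon p\to p'\), and for every state \(h\) of
    the machine, a free copy of \(K\) from \(p\) to \(p'\), also called \(h\).
  \item The \emph{reading isomorphisms}
    \begin{align*}
      [\,h_0\,]_i&\cong\id_i, &
      \underline g\,h_0\,]_{z'}&\cong h_0\,]_z\,g,\\
      \#\,h_1\,]_y&\cong h_0\,]_x\,\kappa, &
      \underline g\,h_1\,]_{z'}&\cong h_1\,]_z\,g,
    \end{align*}
    for every generator \(g\colon z\to z'\) of \(\cA\) of dimension one. Those
    in the second row are isomorphisms between maps out of \(K\).
  \item An isomorphism \(\alpha h\beta\cong\alpha'h'\beta'\) between maps out of
    \(K\), for every rule.
  \item A \emph{final cell}. In case~\ref{R1}, it inverts the edge \(h_\acc\).
    In case~\ref{R2}, it is an isomorphism \([\,h_\acc\,]\cong\id_i\).
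  \end{enumerate}
  The result \(\cB\) is finite. Its new generators have dimension at most four,
  since \(K\times E\) has dimension at most three.

  A path of new atoms that meets \(\Ob\cA\) exactly at its ends contains exactly
  one atom from a head cell. Its other atoms are markers and letters of
  \(\Gamma\), which are degeneracies of vertices. By
  Lemma~\ref{lem:restriction}, \(\cB|_{\Ob\cA}\) is therefore obtained from
  \(\cA\) by attaching one copy of each head cell for every way of completing
  it, with markers and letters, to an arrow between objects of \(\cA\). In
  particular, the cells in~(1) give free cells \([\,\xi\,h\,\eta\,]_z\), which
  we call \emph{boxes}. We attach all these copies in two stages.

  \paragraph{Reading.}
  First we attach the boxes in the states \(h_0\) and \(h_1\), and the copies of
  the reading isomorphisms. The left side of each such copy is a box, and
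  distinct copies have distinct left sides. The right side is an identity, or a
  box with a shorter tape followed by a map into a hom of \(\cA\). We begin with
  the boxes that are not left sides, which are free cells. We then attach the
  others in order of length, each together with its isomorphism. Each of these
  steps is a weak equivalence.

  The result is thus equivalent to \(\cA\) with free cells attached. Moreover,
  for \((u,v)\in R\), the reading isomorphisms identify the initial box
  \([\,\underline u\,\#\,\underline v\,h_1\,]_j\) with the map \(u\kappa v\).

  \paragraph{Computing.}
  Let \(\Lambda\) be the graph whose vertices are the initial boxes and the
  boxes in states other than \(h_0\) and \(h_1\), and whose edges are the
  applications of rules. By~\ref{M1}, these are all the copies of the cells
  in~(3). Every vertex has at most one outgoing edge. Two vertices therefore lie
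  in the same component exactly when their runs meet, and a component is a tree
  as soon as one of its runs has no repetition.

  For a component \(\Lambda_0\), let \(|\Lambda_0|\) be the simplicial set
  obtained by replacing each edge by a copy of \(E\). The remaining cells
  amount to attaching \(K\times|\Lambda_0|\) for each \(\Lambda_0\), along the
  initial boxes in \(\Lambda_0\), together with the copies of the final cell. If
  \(\Lambda_0\) is a tree, then \(|\Lambda_0|\) is Joyal equivalent to a point.
  By~\ref{M2} and~\ref{M3}, there are four cases.
  \begin{itemize}
  \item In case~\ref{R2}, the component of \([\,h_\acc\,]_i\) is a tree, since
    it contains a vertex with no outgoing edge. Its initial boxes are those
    that code elements of \(R\). Together with the final cell, it is a
    contractible simplicial set attached along those boxes and \(\id_i\). This
    is equivalent to attaching one isomorphism \(u\cong\id_i\) for each element
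    of \(R\).
  \item In case~\ref{R1}, the component of the code of \((u,v)\in R\) is a tree
    with exactly one initial box and exactly one box in the state \(h_\acc\).
    Together with the final cell, it is equivalent under \(K=\Delta^1\) to
    \(E\). Attaching it inverts \(u\kappa v\).
  \item Any other component that contains an initial box contains only one. It
    is a tree, and it meets no copy of the final cell. Attaching it is a weak
    equivalence.
  \item Every remaining component, together with any copy of the final cell that
    it meets, is attached along the empty set. It is a free cell.
  \end{itemize}
  The first two cases impose the given family of relations, and the other two
  add only free cells, up to equivalence. This completes the proof.
\end{proof}

\subsection{The embedding theorem}

We call an \((\infty,2)\)-category \emph{finitely generated} when it has
finitely many objects, and finitely many \(1\)-cells of which every \(1\)-cell
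is a composite up to equivalence.

\begin{thm}\label{thm:main}
  Every recursively presentable \((\infty,2)\)-category with finitely many
  objects has a conservative extension to a finite computad with generators of
  dimension at most four. A finitely generated \((\infty,2)\)-category admits a
  locally fully faithful functor to a finite computad if and only if it is
  recursively presentable.
\end{thm}
\begin{proof}
  Given a recursive \(\cX\), Proposition~\ref{prop:generators} provides a
  conservative extension \(\cX\to\cG'\). We sort the relations that define
  \(\cG'\) by their source, their target and the generator \(\varepsilon_i\)
  that they involve. This gives finitely many families of kinds~\ref{R1}
  and~\ref{R2}. Proposition~\ref{prop:relations} then provides a conservative
  extension from \(\cG'\) to a finite computad, and we compose the two.

  Conversely, let \(\cX\) be finitely generated, and let \(f\colon\cX\to\cB\) be
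  locally fully faithful with \(\cB\) finite. By Lemma~\ref{lem:fibrant}, we may
  replace \(\cB\) by a recursive simplicial category whose homs are
  quasi-categories. Choose vertices representing the images of the generating
  \(1\)-cells. We define a simplicial category with the same objects as \(\cX\).
  A \(k\)-simplex from \(i\) to \(j\) consists of \(k+1\) formal composites of
  generators from \(i\) to \(j\), together with a \(k\)-simplex of
  \(\cB(fi,fj)\) whose vertices are their values. This simplicial category is
  recursive. It maps locally fully faithfully to \(\cB\), with the same
  essential image on every hom as \(f\), so it presents \(\cX\).
\end{proof}

\section{The case of \texorpdfstring{\((\infty,1)\)}{(∞,1)}-categories}
\label{sec:one}

For \(\infty\)-categories, the finite presentations are the finite simplicial
sets, and the functors that preserve all spaces of top-dimensional cells are the
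fully faithful ones. We show that the analogue of Theorem~\ref{thm:main} fails.
For a field \(\K\), we write \(\cD(\K)\) for its derived \(\infty\)-category. We
call a map of diagrams in \(\cD(\K)\) \emph{pointwise null} when all its
components are null.

\begin{lemma}\label{lem:ghost}
  Let \(T\) be a simplicial set of dimension at most \(d\). Any composite of
  \(d+1\) pointwise null maps between diagrams \(T\to\cD(\K)\) is null.
\end{lemma}
\begin{proof}
  For diagrams \(N\) and \(N'\) and for \(k\ge1\), the restriction of mapping
  spectra from \(\sk_kT\) to \(\sk_{k-1}T\) has fibre
  \[
    \prod_\sigma\Omega^k\Map\bigl(N(\sigma_0),N'(\sigma_k)\bigr),
  \]
  naturally in \(N'\), where \(\sigma\) ranges over the non-degenerate
  \(k\)-simplices. Suppose that \(f\colon N\to N'\) is null on \(\sk_{k-1}T\).
  Its restriction to \(\sk_kT\) then comes from this fibre. A pointwise null map
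  \(N'\to N''\) acts by zero on the homotopy groups of the fibre, so its
  composite with \(f\) is null on \(\sk_kT\). We conclude by induction on \(k\).
\end{proof}

\begin{proposition}\label{prop:rank}
  Let \(\cC\) be presented by a simplicial set of dimension at most \(d\).
  Suppose that the endomorphism space of an object of \(\cC\) is a discrete
  group \(H\). If \(H\) contains \(\Z^n\), then \(n\le d\).
\end{proposition}
\begin{proof}
  Let \(\K=\mathbb Q(x_1,\dots,x_n)\). Let \(P_l\) be \(\K[e]/e^2\), with the
  usual left action of \(\K\) and with the right action through
  \(\lambda\mapsto\lambda+e\,\partial\lambda/\partial x_l\). Tensoring with the
  extension of bimodules \(0\to\K\to P_l\to\K\to0\) gives a natural map
  \[
    \theta_l\colon V\to V[1]
  \]
  on \(\cD(\K)\). Every \(V\) is a sum of shifts of \(\K\), and
  \(\Ext^1_\K(\K,\K)=0\), so every component of \(\theta_l\) is null. For a
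  diagram \(N\) of any shape, we thus obtain a map \(\theta(N)\colon N\to N[n]\)
  that is a composite of \(n\) pointwise null maps, namely of shifts of
  \(\theta_1,\dots,\theta_n\). It is natural in \(N\) and commutes with
  restriction of diagrams.

  Let \(L\) be the diagram of shape \(B\Z^n\) with value \(\K\), on which the
  \(r\)-th generator acts by \(x_r\). This generator acts on \(P_l\otimes_\K L\)
  by \(x_r+\delta_{lr}e\). Hence \(\theta_l(L)\) is \(x_l^{-1}\) times the
  \(l\)-th standard generator of the exterior algebra
  \(\Ext^*(L,L)=H^*(\Z^n;\K)\). It follows that \(\theta(L)\ne0\).

  Let \(N\) be the left Kan extension of \(L\) along \(B\Z^n\to\cC\). Its
  restriction to \(B\Z^n\) is \(\K[H]\otimes_{\K[\Z^n]}L\), which contains \(L\)
  as a summand. Therefore \(\theta(N)\ne0\), and Lemma~\ref{lem:ghost} gives
  \(n\le d\).
\end{proof}

\begin{corollary}
  The \(\infty\)-category \(B(\Z\wr\Z)\) is recursively presentable, and its
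  arrows are generated by finitely many of them. It is not a full subcategory of
  any \(\infty\)-category presented by a finite-dimensional simplicial set.
\end{corollary}
\begin{proof}
  The group \(\Z\wr\Z\) is finitely generated, has a solvable word problem, and
  contains \(\Z^n\) for every \(n\).
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Homs of finite computads}

We return to the question of how far from finite the homs of a finite computad
can be.

\begin{corollary}\label{cor:universal}
  There is a finite computad \(\mathcal U\), with objects \(x\) and \(y\), such
  that every recursively presentable \(\infty\)-category is equivalent to a full
  subcategory of \(\mathcal U(x,y)\).
\end{corollary}
\begin{proof}
  We regard every program as enumerating attachments of simplices to an
  initially empty simplicial set, and we discard any output that does not
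  describe such an attachment. Let \(T\) be the disjoint union of the resulting
  simplicial sets, with each simplex labelled by its program and by the time at
  which it appears. Then \(T\) is recursive, and every recursive simplicial set
  is isomorphic to a summand of it. We apply Theorem~\ref{thm:main} to
  \(\Sigma T\).
\end{proof}

\begin{corollary}\label{cor:spaces}
  The following are equivalent for a space \(Z\).
  \begin{enumerate}
  \item It is recursively presentable.
  \item It is the space of \(2\)-cells between two words of a finite computad.
  \item It is the space of \(2\)-cells between two words of \(\mathcal U\).
  \end{enumerate}
\end{corollary}
\begin{proof}
  Let \(Z\) be a recursive simplicial set. Collapsing the two ends of
  \(Z\times\Delta^1\) gives a recursive presentation of an \(\infty\)-category
  with two objects and mapping space \(Z\). So (1) implies (3) by
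  Corollary~\ref{cor:universal}, and (3) clearly implies (2). Finally, (2)
  implies (1) by Lemma~\ref{lem:fibrant}, since the mapping spaces of a
  recursive quasi-category are recursive Kan complexes.
\end{proof}

\begin{example}
  The spaces \(K(\Z,n)\) all occur as spaces of \(2\)-cells of \(\mathcal U\).
  So does \(K(H,1)\) for every recursively presented group \(H\), whether or not
  its word problem is solvable. To see this, start from a presentation complex
  and repeatedly fill all horns and all boundaries \(\partial\Delta^k\) with
  \(k\ge3\).
\end{example}

\subsection{Coherent algebraic structures}

A monoidal \(\infty\)-category is an \((\infty,2)\)-category with one object.
Every recursive strict monoidal category enriched in simplicial sets, with homs
read as spaces, gives a recursively presentable one. Indeed, Kan's functor
\(\mathrm{Ex}^\infty\) and the homotopy coherent nerve preserve finite products
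and recursiveness. This applies to the monoidal category generated by any
recursive simplicial operad. Theorem~\ref{thm:main} then gives a finite computad
with a \(1\)-cell \(t\colon x\to x\), such that the spaces of \(2\)-cells
\(t^k\Rightarrow t\) are the spaces of operations of the operad, compatibly with
composition.

Since the extension is conservative, it also loses no models. Let \(\cX\) be a
recursively presentable monoidal \(\infty\)-category, and let \(\cB\) be the
finite computad of Theorem~\ref{thm:main}. Given a monoidal functor
\(\cX\to\mathcal V\), the pushout \(\mathcal V\amalg_\cX\cB\) contains
\(\mathcal V\) locally fully faithfully. Every model of \(\cX\) is therefore the
restriction of a model of the finite computad \(\cB\), taken in an enlargement
of its target that has no new \(2\)-cells between old \(1\)-cells.

\subsection{Endomorphisms of an identity}

The \(2\)-cells \(\id_x\Rightarrow\id_x\) form an \(E_2\)-algebra by the
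Eckmann--Hilton argument. When such cells are adjoined freely, as in the
computad of~\cite[Section~6]{benjamin-markakis}, they commute only up to a
higher cell. Strict commutativity may nevertheless be enforced by finitely many
generators. A recursive simplicial commutative monoid \(A\) is a strict monoidal
category with one object, so the previous subsection applies to it. It yields a
finite computad with an object \(x\) whose \(E_2\)-algebra of \(2\)-cells
\(\id_x\Rightarrow\id_x\) is \(A\). For instance, this algebra can be the
discrete group \(\mathbb Q\), or the space \(K(\Z,n)\).

\begin{remark}
  Corollary~\ref{cor:universal} describes the full subcategories of homs of
  finite computads, but not the homs themselves. In particular, we do not know
  whether every recursively presentable space is a mapping space of an
  \(\infty\)-category presented by a finite simplicial set.
  Proposition~\ref{prop:rank} does not exclude this, since it concerns
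  endomorphisms together with their composition.
\end{remark}

\end{document}
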